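# Denominators for the Rhin–Viola group method in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischler extended the Rhin–Viola groups for $\zeta(2)$ and $\zeta(3)$ to $n$-fold integrals, with the aim of reducing the denominators of the resulting linear forms. We prove the arithmetic form of his theorem for every $n$, on the larger well-poised family and for the group $\mathfrak S_{n+2}$. For unequal as well as equal exponents, $n$ factors $\operatorname{lcm}(1,\dots,m)$ suffice, and all the primes supplied by the group can then be removed. The previous general bound had $n+1$ factors, and we show that $n$ is optimal. The same argument proves Zudilin's denominator conjecture for asymmetric very-well-poised linear forms in odd zeta values, in a stronger form than conjectured.

## 1. Introduction

### 1.1. The integrals and the series

Put $D_m=\operatorname{lcm}(1,\dots,m)$ and $D_0=1$. For positive integers $h=(h_0;h_1,\dots,h_q)$ and distinct $i,j\in\{1,\dots,q\}$, put
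$$e_{0j}=h_j-1,\qquad e_{ij}=h_0-h_i-h_j,\qquad \mu=\min(h_1,\dots,h_q).$$

Let $n\ge2$, $q=n+2$, $\delta_0=1$ and $\delta_k=1-x_k\delta_{k-1}$. We study
$$I(h)=\int_{[0,1]^n}\frac{\prod_{k=1}^n x_k^{a_k}(1-x_k)^{b_k}}{\delta_n^{\,c+1}}\,dx_1\cdots dx_n,\qquad a_k=e_{0,q-k},\quad b_k=e_{q-k,\,q-k+1},\quad c=e_{01}. \tag{1}$$
These formulas parametrize the relations $a_k+b_{k+1}=a_{k+2}+b_{k+2}$ of [F, §3]. For $n\ge4$, Fischler's family $\mathcal E$ is cut out by the two further conditions $a_2=b_1$ and $b_n=c$.

The integrals belong to a wider family of series. Let $q>r\ge1$ and $q\ge3$. Put $Q=q+r$ and $\tau=(-1)^Q$. Following [Z2, §9], define
$$C(h)=\frac{\prod_{j=1}^{q-r}e_{j,j+r}!}{\prod_{j=1}^{r}e_{0j}!\;e_{0,q+1-j}!},\qquad G_a(t)=\frac{\Gamma(t+a)}{\Gamma(t+1+h_0-a)},$$
$$R(t)=C(h)\,(2t+h_0)\,G_{h_0}(t)^r\prod_{j=1}^qG_{h_j}(t),\qquad F(h)=\frac1{(r-1)!}\sum_{t\ge0}\tau^tR^{(r-1)}(t).$$

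Call $h$ **admissible** if:

* **(A1)** $e_{j,j+r}\ge0$ for $1\le j\le q-r$;
* **(A2)** $\mu+h_j\le h_0$ for $1\le j\le q$;
* **(A3)** $\deg R\le-2$, that is, $2(h_1+\dots+h_q)\le(q-r)h_0+q+r-3$.

When $q\ge2r$, (A2) follows from (A1).

The only nontrivial result that we import is Zudilin's identity [Z1, Theorem 5]:
$$I(h)=F(h)\qquad\text{for } r=1,\ q=n+2,\ h\text{ admissible}. \tag{2}$$
Its hypotheses are $(n+1)(h_0+1)>2\sum_{j\ge1}h_j$, the inequalities $1+h_0-h_{j+1}>h_j>0$ for $2\le j\le n+1$, and $h_1,h_{n+2}\notin\mathbb Z_{\le0}$. Admissibility implies all of them.

Let $m_1\ge m_2\ge\cdots$ be the list of the numbers $e_{ij}$, $0\le i<j\le q$, in decreasing order. If $q<2r$, we list $e_{0j}$ twice for each $j$ with $q-r<j\le r$.

### 1.2. What was known

* For $n=2$ and $n=3$, Rhin and Viola [RV1, RV2] found groups of orders $120$ and $1920$. They proved that $n$ factors $D_m$ suffice, and used the groups to remove further primes.
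* For $n\ge4$, Fischler [F, Théorème 3.2] found a group of order $72$ acting on $\mathcal E$. He stated as a hope that the denominators could be controlled and then reduced by the group.
* Zudilin's identity (2) gives an action of $\mathfrak S_{n+2}$, by permutations of $h_1,\dots,h_{n+2}$. It also shows that only zeta values of the parity of $n$ occur.
* For odd $q$ and $r$, Zudilin [Z2, (9.3)] gave the denominator $D_{m_1}^rD_{m_2}\cdots D_{m_{q-r}}$ for $F(h)$, with no entry listed twice. For the integrals this is $n+1$ factors. He conjectured in [Z2, §9] that the last factor can be dropped, and noted that the group method comes into play once this is proved.
* Krattenthaler and Rivoal [KR] proved the saving of one factor, up to a factor $2$, for symmetric series, where $h_1=\dots=h_q$. This covers Vasilyev's integrals, which Zlobin [Zl] also treated. Jouhet and Mosaki [JM] proved a $q$-analogue for symmetric series.

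The group acts trivially on symmetric parameters. The asymmetric case is left open in [KR, §1 and §17.1], and I know of no later proof. See also [MZ], where a related conjecture for $\zeta(4)$ is bypassed.

### 1.3. New results

For $d\ge2$ put
$$c_d(h)=\sum_{j=1}^{q-r}\Big\lfloor\frac{e_{j,j+r}}d\Big\rfloor-\sum_{j=1}^r\Big(\Big\lfloor\frac{e_{0j}}d\Big\rfloor+\Big\lfloor\frac{e_{0,q+1-j}}d\Big\rfloor\Big).$$
Define
$$\varphi(d)=\max\{c_d(h)-c_d(gh):\ g\in\mathfrak S_q,\ gh\text{ admissible}\},\qquad \Phi(h)=\prod_{p\text{ prime}}\ \prod_{a\ge1}p^{\varphi(p^a)}.$$
By Legendre's formula, the integer $\Phi(h)$ is a common multiple of the numerators of all the ratios $C(h)/C(gh)$. For $r=1$ these are the ratios $I(h)/I(gh)$ used in the Rhin–Viola method.

**Theorem 1.** *Let $n\ge2$, $r=1$, $q=n+2$, and let $h$ be admissible. Put $z_j=2\zeta(j)$ for odd $j$, and $z_j=2(1-2^{1-j})\zeta(j)$ for even $j$. Then*
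$$I(h)=A_0+\sum_{\substack{2\le j\le n\\ j\equiv n\ (\mathrm{mod}\ 2)}}A_jz_j,$$
*where each $A_j/C(h)$ is invariant under $\mathfrak S_{n+2}$, and*
$$\Phi(h)^{-1}\,D_{m_1}D_{m_2}\cdots D_{m_{n-j}}\,A_j\in\mathbb Z$$
*for every $j$, including $j=0$.*

For $n\ge4$ this covers every finite integral of Fischler's family, and his group is a subgroup of $\mathfrak S_{n+2}$ (see §6.1). By his change of variables [F, Théorème 2.1], it also applies to the corresponding Sorokin-type integrals.

The decomposition and the invariance are due to Zudilin. The new part is the integrality statement for $n\ge4$ and general $h$. It is a special case of the next theorem.

**Theorem 2.** *Let $h$ be admissible for $(q,r)$. Put $\mathcal J=\{j: r<j\le q-2,\ j\equiv q \bmod 2\}$ and $z_j=2\sum_{l\ge1}\tau^{l-1}l^{-j}$. With the rational numbers $A_j$ defined in (3) below,*
$$F(h)=A_0+\sum_{j\in\mathcal J}A_jz_j.$$
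*For each $j\in\{0\}\cup\mathcal J$, the number $D_{m_1}D_{m_2}\cdots D_{m_{q-2-j}}A_j$ is an integer. If $q\ge2r$, this integer is divisible by $\Phi(h)$.*

**Corollary 3 (Zudilin's conjecture).** *Let $q\ge r+4$ with $q,r$ odd. Suppose that $h_j<h_0/2$ for $1\le j\le q$, and that $h_1+\dots+h_q\le(q-r)h_0/2$. Let $m_1'\ge m_2'\ge\cdots$ be the numbers $e_{ij}$, $0\le i<j\le q$, each pair being listed once. Then*
$$D_{m_1'}^{\,r}D_{m_2'}\cdots D_{m'_{q-r-1}}F(h)\in\mathbb Z+\mathbb Z\zeta(r+2)+\mathbb Z\zeta(r+4)+\dots+\mathbb Z\zeta(q-2).$$

Theorem 2 goes beyond the conjecture. It replaces the repeated largest factor by successive maxima, bounds each coefficient separately, and allows all parities of $q$ and $r$. For $q\ge 2r$ it also lets us choose the best permutation separately for each prime power. No new irrationality result is claimed.

### 1.4. Method

We replace integers by quantum integers in a variable $v$. The powers $p,p^2,\dots$ of a prime then correspond to different cyclotomic polynomials, so only one order of vanishing has to be gained at each root of unity. At such a root, each partial-fraction term either has the extra zero already or cancels against a partner.

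Cyclotomic denominators are standard for $q$-zeta values, as in [JM]. Deducing congruences from behaviour at roots of unity is the idea of [GZ]. Floor-function estimates for $R$ appear in [Z2, §7], and related divisibility results for cyclic products of binomial coefficients appear in [GJZ]. The new ingredient is the combination of the parity argument in Lemma 6 with the involution in Lemma 7.

## 2. The coefficients and their deformation

We have
$$G_a(t)=\prod_{b=a}^{h_0-a}(t+b)^{-1}\quad(2a\le h_0),\qquad G_a(t)=\prod_{b=h_0-a+1}^{a-1}(t+b)\quad(2a>h_0).$$
Let $\mathcal H$ be the multiset consisting of $h_1,\dots,h_q$ and $r$ copies of $h_0$. It has $Q$ elements.

The intervals $I_j=[h_j,h_0-h_j]$, for $1\le j\le q$, are nested, and some may be empty. They all lie in $[\mu,h_0-\mu]\subset[1,h_0-1]$. For an integer $b$, put $w(b)=\#\{j:b\in I_j\}$, and call $b$ **polar** if $w(b)>r$.

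Write $R(t)=\sum_k\sum_{s\ge1}B_{k,s}(t+k)^{-s}$. Put
$$\gamma_s=(-1)^{r-1}\binom{s+r-2}{r-1},\qquad S_s(l)=\sum_{k\ge\mu+l}\tau^kB_{k,s}\quad(l\ge0),$$
and define
$$A_j=\frac\tau2\,\gamma_{j-r+1}S_{j-r+1}(0)\quad(j\in\mathcal J),\qquad A_0=-\sum_{s\ge1}\sum_{l\ge1}\gamma_s\tau^l\,\frac{S_s(l)}{l^{s+r-1}}. \tag{3}$$
All these sums are finite.

For $x\in\mathbb Z$ put
$$[x]=\frac{v^x-v^{-x}}{v-v^{-1}},\qquad \langle x\rangle=[x]+\varepsilon .$$
Let $\Lambda$ be the ring obtained from $\mathbb Z[v,v^{-1}]$ by inverting every $[x]$ with $x\ge1$. Each $\langle x\rangle$ is invertible in the Laurent series ring $\Lambda((\varepsilon))$. Evaluation at $v=1$ is a homomorphism $\Lambda\to\mathbb Q$ that sends $[x]$ to $x$.

Let $C_v$ be $C(h)$ with every $m!$ replaced by $[1][2]\cdots[m]$. For $k\in\mathbb Z$, let $G_{a,k}$ be $G_a(t)$ with every factor $t+b$ replaced by $\langle b-k\rangle$. Define
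$$U_k=\tau^k\,v^{Qk(h_0-k)}\,C_v\prod_{a\in\mathcal H}G_{a,k},\qquad T_k=\big([h_0-2k]+2\varepsilon\big)U_k .$$
For $s\ge1$, let $\mathcal B_{k,s}\in\Lambda$ be the coefficient of $\varepsilon^{-s}$ in $T_k$. At $v=1$ we have $T_k=\tau^kR(-k+\varepsilon)$, so $\mathcal B_{k,s}(1)=\tau^kB_{k,s}$.

The factor $G_{h_0,k}^r$ contains $\langle b-k\rangle^r$ for every $1\le b\le h_0-1$. After cancellation,
$$U_k=\pm v^{Qk(h_0-k)}\,C_v\,\frac{P_k}{\prod_{b\text{ polar}}\langle b-k\rangle^{w(b)-r}}, \tag{4}$$
where $P_k$ is a product of factors $\langle x\rangle$. In particular,
$$\mathcal B_{k,s}=0\quad\text{unless}\quad w(k)\ge s+r. \tag{5}$$

Put $\mathcal S_s(l)=\sum_{k\ge\mu+l}\mathcal B_{k,s}$, and deform (3) to
$$\mathcal A_j=\frac\tau2\,\gamma_{j-r+1}\mathcal S_{j-r+1}(0)\quad(j\in\mathcal J),\qquad \mathcal A_0=-\sum_{s\ge1}\sum_{l\ge1}\gamma_s\tau^l\,\frac{\mathcal S_s(l)}{[l]^{s+r-1}}. \tag{6}$$
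Then $\mathcal A_j(1)=A_j$. By construction, $\mathcal A_j/C_v$ is symmetric in $h_1,\dots,h_q$.

**Lemma 4.** *Every $\mathcal A_j$ lies in $\Lambda$, and $F(h)=A_0+\sum_{j\in\mathcal J}A_jz_j$.*

*Proof.* We have $[-x]=-[x]$, and the number of factors in $G_a$ has the parity of $h_0+1$. Hence $G_{a,h_0-k}(\varepsilon)=(-1)^{h_0+1}G_{a,k}(-\varepsilon)$. Also $\tau^{h_0-k}=(-1)^{Qh_0}\tau^k$. It follows that $T_{h_0-k}(\varepsilon)=(-1)^{Q+1}T_k(-\varepsilon)$, and so
$$\mathcal B_{h_0-k,s}=(-1)^{Q+1+s}\mathcal B_{k,s}.$$

By (5), $\mathcal S_s(0)$ is the sum of $\mathcal B_{k,s}$ over all $k$. It therefore vanishes when $s\equiv Q\pmod2$. For the other values of $s$, the terms with $2k\ne h_0$ occur in equal pairs. If $2k=h_0$, then $T_k=2\varepsilon U_k$. Thus $\mathcal S_s(0)\in2\Lambda$, which proves the first assertion.

We also have $S_1(0)=0$. For $\tau=-1$ this is the parity statement just proved. For $\tau=1$ it holds because $S_1(0)$ is the sum of the residues of $R$, and $\deg R\le-2$.

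The function $R$ vanishes to order at least $r$ at $t=-1,\dots,1-\mu$. So the series for $F(h)$ may start at $t=1-\mu$. Inserting the partial fractions gives
$$F(h)=\sum_{s}\gamma_s\sum_k\tau^kB_{k,s}\Big(\sum_{l\ge1}-\sum_{l=1}^{k-\mu}\Big)\frac{\tau^l}{l^{s+r-1}} .$$
For $s=r=1$ this is read as a limit of truncated sums, and the infinite part contributes $0$ because $S_1(0)=0$.

The finite parts add up to $A_0$. An infinite part survives only if $2\le s\le q-r$ and $s\not\equiv Q\pmod 2$, which means $s+r-1\in\mathcal J$. These parts give the terms $A_jz_j$. ∎

**Lemma 5.** *Let $X\in\Lambda$, and let $(n_d)_{d\ge2}$ be integers, almost all zero. Suppose that $\operatorname{ord}_{v=\xi}X\ge n_d$ whenever $\xi^2$ is a primitive $d$-th root of unity. Then $X(1)\in\big(\prod_p\prod_{a\ge1}p^{n_{p^a}}\big)\mathbb Z$.*

*Proof.* Let $\Psi_d(v)$ be the $d$-th cyclotomic polynomial evaluated at $v^2$. It is monic, and its roots are the stated numbers $\xi$, all simple. For $x\ge 1$ we have
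$$[x]=v^{1-x}\prod_{d\mid x,\ d\ge2}\Psi_d.$$
So $Y=X\prod_d\Psi_d^{-n_d}$ is an element of $\mathbb Z[v,v^{-1}]$ divided by a product of polynomials $\Psi_d$. By hypothesis it has no pole at their roots. Exact division by a monic polynomial preserves integrality, so $Y\in\mathbb Z[v,v^{-1}]$ and $Y(1)\in\mathbb Z$.

Finally, $\Psi_d(1)=p$ if $d$ is a power of a prime $p$, and $\Psi_d(1)=1$ otherwise. ∎

## 3. Cancellation at a root of unity

In §§3–4, fix $d\ge2$ and $\xi$ such that $\xi^2$ is a primitive $d$-th root of unity. Write $\operatorname{ord}$ for the order at $v=\xi$. Let $O\subset\mathbb C(v)$ be the local ring at $\xi$, and let $\varpi=v-\xi$.

For $x\neq0$, the order of $[x]$ is $1$ if $d\mid x$ and $0$ otherwise. Hence $\operatorname{ord}C_v=c_d:=c_d(h)$.

Substitute $\varepsilon=\varpi\eta$, and work with the ring $\mathcal O=O[[\eta]][\eta^{-1}]$. The following facts are immediate.

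* **(a)** If $d\nmid x$, then $\langle x\rangle$ is a unit of $\mathcal O$, congruent to $[x]$ modulo $\varpi$.
* **(b)** If $d\mid x$, then $\langle x\rangle/\varpi$ is a unit of $\mathcal O$. This includes $x=0$.
* **(c)** If $d\mid M$, then $\xi^M=\pm1$ and $[M-x]\equiv-\xi^M[x]\pmod\varpi$.
* **(d)** If a series lies in $\varpi^m\mathcal O$, its coefficient of $\varepsilon^{-s}$ has order at least $m+s$.

For $a\in\mathcal H$ and $k\in\mathbb Z$, put
$$\alpha_a(k)=\Big\lfloor\frac{k-a}d\Big\rfloor,\qquad \beta_a(k)=\Big\lfloor\frac{h_0-a-k}d\Big\rfloor,\qquad \lambda_a(k)=\alpha_a(k)+\beta_a(k)+1 .$$
If $2a\le h_0$, then $\lambda_a(k)$ counts the integers $b\equiv k\pmod d$ in $[a,h_0-a]$. If $2a>h_0$, then $-\lambda_a(k)$ counts those in $[h_0-a+1,a-1]$. By (a) and (b),
$$U_k\in\varpi^{u(k)}\mathcal O^\times,\qquad u(k)=c_d-\sum_{a\in\mathcal H}\lambda_a(k). \tag{7}$$

Call $k$ **balanced** if the numbers $\lambda_a(k)$, for $a\in\mathcal H$, all have the same parity. Put
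$$\nu(k)=\begin{cases}u(k)+1&\text{if $k$ is balanced},\\ u(k)&\text{otherwise}.\end{cases}$$

**Lemma 6.** *For every $k$, we have $\nu(k)\ge r+1-q$.*

*Proof.* Arrange $\mathcal H$ in a single cycle by concatenating the $r$ strings
$$(h_0,\ h_i,\ h_{i+r},\ h_{i+2r},\ \dots),\qquad i=1,\dots,r.$$
The consecutive pairs are $(h_j,h_{j+r})$ for $1\le j\le q-r$, then $(h_0,h_j)$ for $1\le j\le r$, and $(h_j,h_0)$ for $q-r<j\le q$.

For a consecutive pair, put $\kappa(a,a')=\lfloor(h_0-a-a')/d\rfloor+1$. Since $\lfloor-h_j/d\rfloor+1=-\lfloor e_{0j}/d\rfloor$, the sum of $\kappa$ around the cycle is $c_d+q-r$. Therefore
$$2\big(u(k)+q-r\big)=\sum_{(a,a')}\big(2\kappa(a,a')-\lambda_a(k)-\lambda_{a'}(k)\big).$$

Both $\alpha_a(k)+\beta_{a'}(k)$ and $\alpha_{a'}(k)+\beta_a(k)$ are at most $\kappa(a,a')-1$. So every summand is nonnegative, and $u(k)\ge r-q$. This proves the lemma for balanced $k$.

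If $k$ is not balanced, the parity of $\lambda_a(k)$ changes somewhere along the cycle. The corresponding summand is odd, hence positive. Thus $u(k)\ge r-q+1$. ∎

**Lemma 7.** *There is an involution $k\mapsto k'$ of the set of balanced integers that preserves every $\alpha_a$ and every $\beta_a$, and satisfies*
$$T_k+T_{k'}\in\varpi^{u(k)+1}\mathcal O .$$

*Proof.* For fixed $k$, we have
$$\beta_a(k)-\alpha_a(k)=\Big\lfloor\frac{(k-a)+(h_0-2k)}d\Big\rfloor-\Big\lfloor\frac{k-a}d\Big\rfloor.$$
This difference can take only the two values $\lfloor(h_0-2k)/d\rfloor$ and $\lfloor(h_0-2k)/d\rfloor+1$. Its parity is that of $\lambda_a(k)+1$. So if $k$ is balanced, it has the same value $m$ for all $a\in\mathcal H$.

Put $M=md$ and $k'=h_0-k-M$. Then
$$\alpha_a(k')=\beta_a(k)-m=\alpha_a(k),\qquad \beta_a(k')=\alpha_a(k)+m=\beta_a(k).$$
Hence $k'$ is balanced, with the same $m$, and $k''=k$.

We may assume that $k\le k'$. In both cases of the definition of $G_a$,
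$$\frac{G_{a,i+1}}{G_{a,i}}=\frac{\langle h_0-a-i\rangle}{\langle a-1-i\rangle}.$$
Multiply over $k\le i<k'$, and replace $i$ by $k+k'-1-i$ in the denominator. This gives
$$\frac{G_{a,k'}}{G_{a,k}}=\prod_{h_0-a-k'<x\le h_0-a-k}\frac{\langle x\rangle}{\langle M-x\rangle}.$$
No $x$ in this range is divisible by $d$, because $\beta_a(k)=\beta_a(k')$. By (a) and (c), the product is congruent to $(-\xi^M)^{k'-k}$ modulo $\varpi$.

Moreover, $k'(h_0-k')-k(h_0-k)=M(k'-k)$. Therefore
$$\frac{U_{k'}}{U_k}\equiv\Big(\tau\,\xi^{QM}\,(-\xi^M)^Q\Big)^{k'-k}=1\pmod\varpi .$$
Finally, $h_0-2k'=2M-(h_0-2k)$. So (c) gives $[h_0-2k']\equiv-[h_0-2k]\pmod\varpi$. Since $\varepsilon\equiv0\pmod\varpi$, we obtain $(T_k+T_{k'})/U_k\in\varpi\mathcal O$. Now apply (7). ∎

Partition $\mathbb Z$ into **blocks**: the orbits of this involution, and the singletons $\{k\}$ with $k$ not balanced. The function $\nu$ is constant on each block $K$, and
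$$\sum_{k\in K}T_k\in\varpi^{\nu(K)}\mathcal O. \tag{8}$$
For a fixed point of the involution, this uses that $2$ is a unit of $O$.

Let $\mathcal A_j(K)$ be the part of (6) that comes from the indices $k\in K$. Then $\mathcal A_j=\sum_K\mathcal A_j(K)$, with finitely many nonzero terms.

**Proposition 8.** *For every block $K$ and every $j\in\{0\}\cup\mathcal J$,*
$$\operatorname{ord}\mathcal A_j(K)\ge\nu(K)+j-r+1. \tag{9}$$
*Consequently, $\operatorname{ord}\mathcal A_j\ge-(q-2-j)$.*

*Proof.* Suppose that $l\ge0$ and $d\mid l$. The condition $k\ge\mu+l$ is equivalent to $\alpha_\mu(k)\ge l/d$. Since $\mu\in\mathcal H$, Lemma 7 shows that it holds either for all $k\in K$ or for none. By (8) and (d), the contribution of $K$ to $\mathcal S_s(l)$ has order at least $\nu(K)+s$.

Taking $l=0$ proves (9) for $j\in\mathcal J$.

Now let $j=0$ and $l\ge1$. If $d\mid l$, division by $[l]^{s+r-1}$ leaves order at least $\nu(K)-r+1$. If $d\nmid l$, then $[l]$ is a unit, and each term separately satisfies
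$$\operatorname{ord}\mathcal B_{k,s}\ge u(k)+s\ge\nu(K).$$
This proves (9). The last assertion follows from Lemma 6. ∎

## 4. A second estimate for large $d$

Proposition 8 gives the number of factors $D_m$. To obtain the successive maxima we need one more estimate. Put
$$E_d=\#\{(i,j):1\le i<j\le q,\ e_{ij}\ge d\}.$$

**Proposition 9.** *If $2d>h_0-\mu$, then $\operatorname{ord}\mathcal A_j\ge c_d-E_d$ for all $j\in\{0\}\cup\mathcal J$.*

*Proof.* Each residue class modulo $d$ has at most two elements in $[\mu,h_0-\mu]$, so it contains at most two polar integers. We prove the bound for each $\mathcal A_j(K)$.

**Case 1: for every $k\in K$, the class of $k$ contains at most one polar integer.**

Let $k\in K$ and $\mathcal B_{k,s}\ne0$. By (5), $k$ is polar and $w(k)\ge s+r$. All the denominator factors in (4) with $b\ne k$ are then units of $O[[\varepsilon]]$. Hence $\operatorname{ord}\mathcal B_{k,s}\ge c_d$.

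The only further loss in (6) comes from $[l]^{s+r-1}$ with $d\mid l$ and $1\le l\le k-\mu$. Suppose that such an $l$ exists, and choose $i_0\ge1$ with $h_{i_0}=\mu$. Every $i\ne i_0$ with $k\in I_i$ satisfies
$$e_{i_0i}=(h_0-h_i)-\mu\ge k-\mu\ge d.$$
So $E_d\ge w(k)-1\ge s+r-1$, and the loss is at most $E_d$.

**Case 2: for some $k\in K$, the class of $k$ contains two polar integers $b<b'$.**

The index sets $\{i:b\in I_i\}$ and $\{i:b'\in I_i\}$ are nested. Let their sizes be $x\ge y$, so that $y\ge r+1\ge2$. If $b\in I_i$, $b'\in I_{i'}$ and $i\ne i'$, then $e_{ii'}\ge b'-b\ge d$. Counting these pairs gives
$$E_d\ge\binom y2+y(x-y). \tag{10}$$

Among the numbers $\lambda_{h_i}(k)$ with $1\le i\le q$, there are $y$ equal to $2$ and $x-y$ equal to $1$. The others are at most $0$. Also $\lambda_{h_0}(k)\le-2$. Hence
$$u(k)\ge c_d-x-y+2r. \tag{11}$$

If $x>y$, the right side of (10) minus $(x+y-2)$ equals $(y-1)(y/2+x-y-2)$, which is nonnegative. So $E_d\ge x+y-2$.

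If $x=y$, then $E_d\ge\binom y2\ge x+y-3$. Equality in (11) would force every $\lambda_a(k)$ to be $2$, $0$ or $-2$, so that $k$ would be balanced. Thus, whether or not equality holds, $\nu(k)\ge c_d-x-y+2r+1$.

In both situations, $\nu(K)\ge c_d-E_d+2r-2$. By (9),
$$\operatorname{ord}\mathcal A_j(K)\ge c_d-E_d+j+r-1\ge c_d-E_d. \qquad∎$$

## 5. Proofs of the main results

**Proof of Theorem 2.** The decomposition is Lemma 4. Put $N_d=\#\{i:m_i\ge d\}$. We claim that for all $d\ge2$ and all corresponding $\xi$,
$$\operatorname{ord}\mathcal A_j\ge-\min(N_d,\ q-2-j). \tag{12}$$

Suppose first that $2d\le h_0-\mu$. Choose $i_0\ge1$ with $h_{i_0}=\mu$. For every $i\in\{1,\dots,q\}\setminus\{i_0\}$,
$$e_{0i}+e_{i_0i}=h_0-\mu-1\ge2d-1 .$$
So one of these two numbers is at least $d$. This gives $N_d\ge q-1$, and (12) follows from Proposition 8.

Suppose next that $2d>h_0-\mu$. By (A2), every $e_{0i}$ is less than $2d$. Hence $c_d\ge-f$, where $f$ counts those factorials in the denominator of $C(h)$ whose argument is at least $d$. The definition of the list $(m_i)$ gives $f+E_d\le N_d$. Proposition 9 now gives $\operatorname{ord}\mathcal A_j\ge-N_d$. Together with Proposition 8, this proves (12).

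For every prime $p$,
$$\sum_{a\ge1}\min(N_{p^a},\,q-2-j)=\operatorname{ord}_p\big(D_{m_1}\cdots D_{m_{q-2-j}}\big).$$
The integrality statement therefore follows from (12) and Lemmas 4 and 5.

If $q\ge2r$, the list $(m_i)$ is invariant under $\mathfrak S_q$, and so is $\mathcal A_j/C_v$. Applying (12) to an admissible $gh$ gives
$$\operatorname{ord}\mathcal A_j(h)\ge c_d(h)-c_d(gh)-\min(N_d,\,q-2-j).$$
Choose the best $g$ for each $d$, and apply Lemma 5 with $n_d=\varphi(d)-\min(N_d,q-2-j)$. This proves divisibility by $\Phi(h)$. ∎

**Proof of Theorem 1.** Take $r=1$ and $q=n+2$ in Theorem 2, and use (2). The invariance of $A_j/C(h)$ is clear from (3). ∎

**Proof of Corollary 3.** The hypotheses imply admissibility, and $\tau=1$. Put $N_d'=\#\{i:m_i'\ge d\}$.

The list $(m_i)$ is obtained from $(m'_i)$ by repeating at most $r-1$ entries. If $N_d'=0$, then $N_d=0$. Otherwise,
$$\min(N_d,\,q-2)\le r-1+\min(N_d',\,q-r-1).$$
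Hence $D_{m_1}\cdots D_{m_{q-2}}$ divides $D_{m'_1}^rD_{m'_2}\cdots D_{m'_{q-r-1}}$, and Theorem 2 applies. ∎

## 6. Fischler's family, an example, and optimality

### 6.1. Fischler's family

Let $n\ge4$. Under (1), the two extra conditions defining $\mathcal E$ become
$$h_1+h_2+h_3=h_n+h_{n+1}+h_{n+2}=h_0+1 .$$
A finite integral has $a_k,b_k\ge0$ for all $k$. On $\mathcal E$ we also have
$$e_{01}=e_{23}=b_n,\qquad e_{0,n+2}=e_{n,n+1}=b_2,\qquad e_{12}=a_{n-1}.$$
So all the $h_j$ are positive, and (A1) holds. Furthermore,
$$\deg R=1+e_{01}+e_{0,n+2}-\sum_{j=1}^{n+1}(e_{j,j+1}+1)\le-n .$$
Thus every finite integral of $\mathcal E$ has admissible parameters.

Substitution in (1) identifies Fischler's generators. His $\sigma$ exchanges $h_{n+1}$ and $h_{n+2}$, his $\phi$ exchanges $h_1$ and $h_3$, and his $\psi$ reverses $h_1,\dots,h_{n+2}$.

### 6.2. An example

Take $n=5$, $h_0=6N+2$, $h_4=3N+1$, and $h_j=2N+1$ for the six other indices. This point lies in $\mathcal E$. Fischler's group fixes it, and so supplies no primes.

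Here $m_1=3N$ and $m_2=\dots=m_6=2N$. The only nontrivial ratio arises by moving $h_4$ to an end:
$$\frac{C(h)}{C(gh)}=\frac{N!\,(3N)!}{(2N)!^2}.$$
So $\varphi(d)=1$ if the fractional part of $N/d$ lies in $[\frac13,\frac12)$, and $\varphi(d)=0$ otherwise. Theorem 1 gives
$$\Phi(h)^{-1}D_{3N}D_{2N}^4\,I(h)\in\mathbb Z+2\mathbb Z\,\zeta(3)+2\mathbb Z\,\zeta(5).$$
The bound [Z2, (9.3)] has a fifth factor $D_{2N}=e^{2N+o(N)}$. By the prime number theorem, the group factor satisfies
$$\lim_{N\to\infty}\frac{\log\Phi(h)}N=\sum_{i\ge0}\Big(\frac1{i+1/3}-\frac1{i+1/2}\Big)=1.168\ldots$$

### 6.3. The number of factors is optimal

**Proposition 10.** *Let $n\ge2$, let $p>2n$ be prime, and take $h=(p+2;1,\dots,1)$ in Theorem 1. Then $m_1=\dots=m_n=p$ and $\operatorname{ord}_pA_0=-n$. So none of the $n$ factors $D_{m_i}$ can be omitted from the bound for $A_0$.*

*Proof.* The parameters are admissible, with $e_{0j}=0$ and all other $e_{ij}$ equal to $p$. We have
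$$R(t)=(2t+p+2)\Big(\frac{p!}{(t+1)\cdots(t+p+1)}\Big)^{n+1},\qquad A_0=-\sum_{k,s}\tau^kB_{k,s}\sum_{l=1}^{k-1}\frac{\tau^l}{l^s}.$$
The index $k=1$ contributes nothing. For $2\le k\le p$, both $B_{k,s}$ and the inner sum are $p$-integral.

For $k=p+1$, put $t=-p-1+p\eta$. Then
$$R=p^{-n}\,\frac{2\eta-1}{(\eta(\eta-1))^{n+1}}\prod_{i=1}^{p-1}\Big(1-\frac{p\eta}i\Big)^{-n-1}.$$
The last product lies in $1+p\mathbb Z_{(p)}[[\eta]]$. So $p^{n-s}B_{p+1,s}$ is $p$-integral, and it is congruent modulo $p$ to the coefficient of $\eta^{-s}$ in $(2\eta-1)(\eta(\eta-1))^{-n-1}$.

Only $l=p$ therefore contributes to $p^nA_0$ modulo $p$. Summing over $s$, we find that $p^nA_0$ is congruent, up to sign, to the coefficient of $\eta^n$ in $(1-2\eta)(1-\eta)^{-n-2}$. That coefficient is
$$\binom{2n+1}n-2\binom{2n}{n-1}=\frac1{n+1}\binom{2n}n .$$
It is not divisible by $p$, because $p>2n$. ∎
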